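\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Classification of normal linear ordering polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear ordering polytope, inversion model, normal, very ample, Cohen--Macaulay}

\begin{abstract}
We answer in the negative the question whether all linear ordering polytopes $P_n$ are normal. Normality fails for every $n\ge 8$, which together with known computations gives a complete classification. We also prove that the least $c$ for which the dilation $cP_n$ is normal, or even very ample, has order $n^2$, and that the coordinate ring of the inversion model of Sturmfels and Welker is not Cohen--Macaulay for any $n\ge 54$.
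\end{abstract}

\maketitle

\section{Introduction}

A ranking of $n$ alternatives is determined by the outcomes of its $\binom n2$ pairwise comparisons. The convex hull of the resulting $0/1$-vectors is the \textit{linear ordering polytope} $P_n$. It is a classical object in combinatorial optimization \cite{GJR} and in mathematical psychology \cite{koppen}. In algebraic statistics it is the polytope of the \textit{inversion model}, one of the toric models for ranked data studied by Sturmfels and Welker \cite{SW}. We denote the homogeneous coordinate ring of this model by $R_n$.

A lattice polytope $P$ is \textit{normal} if, for every $k\geq 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. For $P_n$ this has a concrete meaning. Suppose that an integer table of pairwise votes comes from a fractional electorate of total weight $k$. Normality says that it also comes from $k$ actual voters. Algebraically, it says that $R_n$ is integrally closed, and then $R_n$ is Cohen--Macaulay by Hochster's theorem \cite{hochster}.

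Computer calculations have shown that $P_n$ is normal for $n\le 6$, see \cite{SW}, and for $n=7$, see \cite{BIS, bruns}. The general case remained open: Bruns \cite{bruns} records that it is not known whether all linear ordering polytopes are normal. One obstacle to further computation is that the facets of $P_n$ are known only for $n\le 7$.

We show that the good behavior of the small cases does not persist. Non-normality itself follows quickly from two results which do not seem to have been combined before. Maksimenko \cite{maks} found Boolean quadric polytopes among the faces of $P_n$, and the cut polytope of $K_5$ is not normal \cite{SS}. Two stronger failures need new constructions. The first concerns dilations: we show that the general upper bound $\dim P_n-1$ for the factor which restores normality is sharp up to a constant. The second concerns the Cohen--Macaulay property. This property does not pass to faces in general, so a bad face is not enough. We construct a face for which we can also determine all the facets containing it.

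The article is organized as follows. Section~\ref{prel} fixes the notation and recalls Maksimenko's face. In Section~\ref{nonnormal}, Theorem~\ref{eight} treats $P_n$ itself. Theorem~\ref{dilation} treats its dilations by means of a face built from two pairs of odd cycles. Section~\ref{nonCM} begins with a sufficient condition for the failure of the Cohen--Macaulay property, Lemma~\ref{criterion}. We then encode a parity condition by fence inequalities and verify the condition in Theorem~\ref{CM}. Section~\ref{class} collects the results:\\

\textbf{Theorem.}
\textit{The polytope $P_n$ is not normal for $n\ge 8$. If $n\ge 32$ and $1\le c<(n-27)^2/64$, then $cP_n$ is neither normal nor very ample. For $n\ge 54$, the ring $R_n$ is not Cohen--Macaulay over any field.}\\

Together with the computations quoted above, this gives:\\

\textbf{Corollary.}
\textit{The polytope $P_n$ is normal if and only if $n\le 7$.}

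\section{Preliminaries}\label{prel}

We refer to \cite{BG} for the standard facts on lattice polytopes and monoid algebras.

\subsection{The polytope and the ring of the inversion model}

Let $L_n=\ZZ^{1+\binom n2}$, with coordinates $\deg$ and $y_{pq}$ for $1\le p<q\le n$. For $p<q$ we define the linear forms
\[
[p,q]=y_{pq},\qquad [q,p]=\deg-\,y_{pq}.
\]
We identify a linear order of the $n$ alternatives with the point of degree one in $L_n$ at which $[p,q]=1$ if $p$ precedes $q$, and $[p,q]=0$ otherwise. The polytope $P_n$ is the convex hull of these points, and it has no other lattice points. For distinct $p,q,r$, the inequalities
\begin{equation}\label{basic}
[p,q]\ge 0,\qquad [p,q]+[q,r]-[p,r]\ge 0
\end{equation}
hold on $P_n$.

Let $Q_n\subset L_n$ be the monoid generated by the linear orders. For a field $\KK$, let $R_n=\KK[Q_n]$, with monomials $t^z$ for $z\in Q_n$, and let $X_n=\Proj R_n$.

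If $p$ and $q$ are adjacent in an order, then exchanging them changes only the coordinate of the pair $\{p,q\}$. We call this a \textit{flip} of the pair. Every pair can be flipped in some order, so $Q_n$ generates the group $L_n$. Hence $R_n$ is normal if and only if $P_n$ is normal.

\subsection{Faces and dilations}

A lattice polytope $P$ is \textit{very ample} if, for each vertex $v$, every lattice vector in the cone $\RR_{\ge0}(P-v)$ is a sum of vectors $z-v$ with $z$ a lattice point of $P$. Normal polytopes are very ample. Both properties pass to faces, because a nonnegative linear form which vanishes on a sum vanishes on each summand. We will use the following bound.

\begin{Theorem}[\cite{EW, BGT}]\label{upper}
If $P$ is a lattice polytope, then $cP$ is normal for every positive integer $c\ge\dim P-1$.
\end{Theorem}

For a nonempty face $F$ of $P_n$, let $Q_F$ be the monoid and $\ZZ F$ the group generated by its vertices. Let $\pp_F$ be the ideal spanned by the monomials $t^z$ with $z\in Q_n\setminus Q_F$. It is a prime ideal whose height is the codimension of $F$. Every monomial prime of $R_n$, other than the homogeneous maximal ideal, has this form.

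\subsection{Reduction to Boolean quadric polytopes}

For $S\subseteq\{1,\dots,m\}$, let $v_S$ be the point of $\ZZ^{1+m+\binom m2}$ with the following coordinates: $\deg=1$; $x_i=1$ for $i\in S$ and $x_i=0$ otherwise; and $x_{ij}=x_ix_j$ for $i<j$. The convex hull $B_m$ of these points is the \textit{Boolean quadric polytope}. The next result is due to Maksimenko \cite{maks}. We include a proof because we need the isomorphism to respect the lattices.

\begin{Lemma}\label{face}
If $n\ge 2m$, then $P_n$ has a face which is isomorphic to $B_m$ as a lattice polytope.
\end{Lemma}

\begin{proof}
The orders ending with $2m+1,\dots,n$ form a face isomorphic to $P_{2m}$, so let $n=2m$. Name the alternatives $p_1,q_1,\dots,p_m,q_m$. By \eqref{basic}, the equations
\[
[p_j,q_i]=0,\qquad [q_j,p_i]=[q_j,q_i]+[q_i,p_i]=[q_j,p_j]+[p_j,p_i]\qquad(i<j)
\]
define a face. Consider an order in this face and put $x_i=[q_i,p_i]$. For $i<j$ we have $[q_j,p_i]\ge\max(x_i,x_j)$. If $x_i=x_j=0$, then $p_i,q_i,p_j,q_j$ appear in this order, so $[q_j,p_i]=0$. Therefore
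\begin{equation}\label{iso}
[q_j,p_i]=x_i+x_j-x_ix_j,\qquad [q_j,q_i]=x_j-x_ix_j,\qquad [p_j,p_i]=x_i-x_ix_j.
\end{equation}
Thus the order is determined by $S=\{i: x_i=1\}$.

Every set $S$ occurs. List first the $q_i$ with $i\in S$, then the blocks $p_iq_i$ with $i\notin S$, and finally the $p_i$ with $i\in S$, each group by increasing index. This order satisfies $[p_j,q_i]=0$ and \eqref{iso}. These formulas express the coordinates of the order as integral linear forms in $v_S$, and conversely.
\end{proof}

\section{Non-normal linear ordering polytopes}\label{nonnormal}

The two points in the following proof are known from the theory of cuts. Under the covariance map, they correspond to the standard examples for $K_5$, see \cite{SS, LM}, and for $K_6$, see \cite{DL}.

\begin{Theorem}\label{eight}
The polytope $P_n$ is not normal for $n\ge 8$, and it is not very ample for $n\ge 10$.
\end{Theorem}

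\begin{proof}
By Lemma~\ref{face}, it suffices to consider $B_4$ and $B_5$.

Let $h$ be half the sum of the eight vertices $v_S$ of $B_4$ with $|S|$ even. It has $\deg=4$, all $x_i=2$ and all $x_{ij}=1$, so it is a lattice point of $4B_4$. Suppose that $h=v_{S_1}+\dots+v_{S_4}$. Let $\xi_i\in\{\pm1\}^4$ have $r$-th entry $1$ exactly when $i\in S_r$. Then $\xi_1,\dots,\xi_4$ and $(1,1,1,1)$ are five pairwise orthogonal nonzero vectors in $\RR^4$, which is impossible.

For $B_5$, let $w$ be the vector with $\deg=0$, all $x_i=2$, $x_{12}=0$ and all other $x_{ij}=1$. A sum $\sum_r(v_{S_r}-v_\emptyset)$ has coordinates $x_i=|A_i|$ and $x_{ij}=|A_i\cap A_j|$, where $A_i=\{r: i\in S_r\}$. The sets
\[
\{1,2,3,4\},\quad\{5,6,7,8\},\quad\{1,2,5,6\},\quad\{1,3,5,7\},\quad\{1,4,5,8\}
\]
represent $2w$, so $w\in\RR_{\ge0}(B_5-v_\emptyset)$. In a representation of $w$, the sets $A_1,A_2$ would be disjoint pairs. Then $A_3,A_4,A_5$ would be three distinct, pairwise adjacent edges of the complete bipartite graph between $A_1$ and $A_2$. A $4$-cycle has no such edges.
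\end{proof}

We now turn to dilations. Half-sums of vertices along odd cycles are a familiar source of non-normality for edge polytopes \cite{OH}. Dinu and Vodi\v cka \cite{DV} combine half-sums over non-bipartite graphs with a parity count for phylogenetic polytopes. Here we take a product of two odd-cycle configurations. The coefficients become quarters, and the number of vertices involved becomes quadratic in the number of alternatives.

Fix $k\ge5$ with $k\equiv1\pmod 4$. Let $\Gamma=(V,E)$ be the disjoint union of a $k$-cycle $C$ and a triangle. Let $\Gamma'=(V',E')$ be a disjoint copy of $\Gamma$, with $k$-cycle $C'$. We index the coordinates of $B_{2k+6}$ by $V\cup V'$.

The functions $(|S\cap V|-2)^2$ and $(|S\cap V'|-2)^2$ are nonnegative linear forms in $v_S$. So are the coordinates $x_{ij}$ for which $i,j$ are non-adjacent vertices of $\Gamma$, or non-adjacent vertices of $\Gamma'$. The common zeros of all these forms give a face $F_k$ with vertices
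\[
v_{e\cup e'},\qquad e\in E,\ e'\in E'.
\]
Define the integral linear form
\[
\varepsilon=\sum_{i\in V(C)}\ \sum_{j\in V(C')}x_{ij}.
\]

\begin{Lemma}\label{parity}
The cone $\RR_{\ge0}F_k$ contains a lattice point $h$ with $\varepsilon(h)$ odd. Every lattice point $z$ of this cone with $\varepsilon(z)$ odd has degree at least $k^2/4$.
\end{Lemma}

\begin{proof}
Put $h=\frac14\sum_{e,e'}v_{e\cup e'}$. Both graphs are $2$-regular with $k+3$ edges. Hence $h$ has degree $(k+3)^2/4$ and all $x_i=(k+3)/2$. Its coordinate $x_{ij}$ equals $(k+3)/4$ if $ij$ is an edge, equals $1$ if $i\in V$ and $j\in V'$, and equals $0$ for the remaining pairs. As $4$ divides $k+3$, the point $h$ is a lattice point, and $\varepsilon(h)=k^2$ is odd.

Now let $z=\sum\lambda_{ee'}v_{e\cup e'}$ be a lattice point, with all $\lambda_{ee'}\ge0$. Let $\Lambda$ be the $k\times k$ matrix of the coefficients with $e\in E(C)$ and $e'\in E(C')$. Let $Z$ be the integer matrix of the coordinates $x_{ij}(z)$ with $i\in V(C)$ and $j\in V(C')$. Then $Z=M\Lambda M^{T}$, where $M$ is the vertex-edge incidence matrix of a $k$-cycle.

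We may write $M=I+\sigma$, with $\sigma$ the cyclic shift. Since $k$ is odd,
\[
N:=2M^{-1}=I-\sigma+\sigma^2-\dots+\sigma^{k-1},
\]
and all entries of $N$ are $\pm1$. Therefore every entry of $4\Lambda=NZN^T$ is an integer congruent to $\varepsilon(z)$ modulo $2$. If $\varepsilon(z)$ is odd, then all $k^2$ entries of $\Lambda$ are at least $1/4$, and $\deg z=\sum\lambda_{ee'}\ge k^2/4$.
\end{proof}

\begin{Theorem}\label{dilation}
Let $n\ge 32$ and let $c$ be a positive integer with $c<(n-27)^2/64$. Then $cP_n$ is not very ample. In particular, it is not normal.
\end{Theorem}

\begin{proof}
Take $k=4\lfloor n/16\rfloor-3$. Then $k\ge5$, $k\equiv1\pmod4$ and $2(2k+6)\le n$. Moreover $k\ge(n-27)/4$, so $c<k^2/4$. By Lemma~\ref{face}, it suffices to show that $cF_k$ is not very ample.

By Lemma~\ref{parity}, the form $\varepsilon$ is even on all lattice points of $F_k$ and of $cF_k$. Let $v$ be a vertex of $F_k$ and let $h$ be as in that lemma. The lattice vector $h-(\deg h)v$ lies in the cone $\RR_{\ge0}(cF_k-cv)$, and $\varepsilon$ is odd on it. Hence it is not a sum of vectors $z-cv$ with $z$ a lattice point of $cF_k$.
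\end{proof}

\begin{Remark}
Any expression of $h$ as a sum of lattice points of the cone has a summand on which $\varepsilon$ is odd. Thus, for $n\ge32$, the Hilbert basis of the cone over $P_n$ contains an element of degree at least $(n-27)^2/64$.
\end{Remark}

\section{Non-Cohen--Macaulay inversion models}\label{nonCM}

We use the following form of a well-known necessary condition for a monoid algebra to be Cohen--Macaulay; compare \cite{TH}.

\begin{Lemma}\label{criterion}
Let $F$ be a nonempty face of $P_n$, and let $h\in L_n$ have the following properties:
\begin{enumerate}[(i)]
\item $h+f\notin Q_n$ for every $f\in Q_F$,
\item $h\in\ZZ G$ for every facet $G$ of $P_n$ containing $F$.
\end{enumerate}
Then the localization of $R_n$ at $\pp_F$ is not Cohen--Macaulay.
\end{Lemma}

\begin{proof}
Write $h=z-z'$ with $z,z'\in Q_n$. Consider the monomial ideal
\[
J=(t^{z'}):t^{z}=\{r\in R_n: rt^h\in R_n\}.
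\]
By (i), we have $J\subseteq\pp_F$. Choose a minimal prime of $J$ contained in $\pp_F$. It is a monomial prime, so it equals $\pp_G$ for a face $G\supseteq F$. Multiplication by $t^z$ embeds $R_n/J$ in $R_n/(t^{z'})$. Hence $\pp_G$ is an associated prime of a nonzero principal ideal.

If the localization at $\pp_F$ were Cohen--Macaulay, then $\pp_G$ would have height one, and $G$ would be a facet. By (ii), there would be $g\in Q_G$ with $h+g\in Q_G$. Then $t^g\in J\setminus\pp_G$, a contradiction.
\end{proof}

Our face will be cut out by two kinds of inequalities. Let $W$ be a finite set, and let $a_v,b_v$, for $v\in W$, be distinct alternatives. For distinct $v,w\in W$ and for a three-element set $K\subseteq W$, put
\[
x_v=[b_v,a_v],\qquad u_{vw}=[b_w,a_v],\qquad
s_K=\deg-\sum_{v\in K}x_v+\sum_{\substack{v,w\in K\\ v\ne w}}u_{vw},
\]
where the last sum runs over ordered pairs. The \textit{active set} of an order is $S=\{v: x_v=1\}$. If $v,w\in S$, then $u_{vw}+u_{wv}\ge1$, since otherwise each term of $b_v,a_v,b_w,a_w,b_v$ would precede the next. Consequently
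\begin{equation}\label{fence}
s_K\ge\tfrac12(|S\cap K|-1)(|S\cap K|-2)\ge0.
\end{equation}
The inequality $s_K\ge0$ is the classical \textit{$3$-fence inequality} \cite{GJR}. The connection between such pairs of alternatives and stable sets of graphs goes back to Koppen \cite{koppen}.

A \textit{standard order} for $S\subseteq W$ consists of four consecutive segments:
\begin{itemize}
\item the alternatives $a_v$ with $v\notin S$,
\item the blocks $b_va_v$ with $v\in S$,
\item the alternatives $b_v$ with $v\notin S$,
\item all remaining alternatives.
\end{itemize}
The members of each segment may be arranged arbitrarily. Such an order has active set $S$. It has $u_{vw}=1$ exactly when $v,w\in S$ and the block of $w$ precedes the block of $v$. So the first inequality in \eqref{fence} is an equality for standard orders.

\begin{Lemma}\label{saturated}
Let $s$ be one of the forms $u_{vw}$ or $s_K$. Then the orders on which $s$ vanishes generate the group $\{z\in L_n: s(z)=0\}$.
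\end{Lemma}

\begin{proof}
Let $s=u_{vw}$. Any pair other than $\{a_v,b_w\}$ is adjacent in some order in which $a_v$ precedes $b_w$, and flipping it preserves $s=0$. The unit vectors of these pairs, together with any one order with $s=0$, generate the required group.

Let $s=s_K$. It involves only the nine pairs $\{a_v,b_w\}$ with $v,w\in K$. Every other pair can be flipped while keeping $s=0$. Indeed, alternatives other than the six belonging to $K$ can be placed anywhere. For $\{a_v,a_w\}$ and $\{b_v,b_w\}$ with $v,w\in K$, we use standard orders for $K\setminus\{v,w\}$. Modulo the unit vectors of all these pairs, the kernel of $s$ is identified with $\ZZ^9$ by the forms $x_v,u_{vw}$. Let $\mathbf e_v,\mathbf e_{vw}$ be the corresponding basis. Standard orders for the subsets of $K$ of size one and two give all the vectors $\mathbf e_v$ and $\mathbf e_v+\mathbf e_w+\mathbf e_{vw}$. These generate $\ZZ^9$.
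\end{proof}

We now choose $W$, together with some three-element subsets, called \textit{triples}, and some two-element subsets, called \textit{edges}. Start with three elements $1,2,3$. For each of the four subsets $O\subseteq\{1,2,3\}$ of odd size, add the following:
\begin{itemize}
\item three new elements forming a triple $K_O=\{c_{O,1},c_{O,2},c_{O,3}\}$;
\item for each $i\in O$, the edge $\{c_{O,i},i\}$;
\item for each $i\in\{1,2,3\}\setminus O$, two new elements $d_{O,i},d'_{O,i}$, the triple $K_{O,i}=\{i,d_{O,i},d'_{O,i}\}$, and the edges $\{c_{O,i},d_{O,i}\}$ and $\{c_{O,i},d'_{O,i}\}$.
\end{itemize}
There are six pairs $(O,i)$ with $i\notin O$, so $|W|=3+12+12=27$. Two triples share at most one element, and no edge is contained in a triple. Each element other than $1,2,3$ lies in exactly one triple.

Call $S\subseteq W$ \textit{admissible} if it contains no edge and meets every triple in one or two elements. In an admissible set, the element $c_{O,i}$ witnesses that $S\cap\{1,2,3\}$ differs from $O$ at $i$.

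\begin{Lemma}\label{admissible}
The following statements hold.
\begin{enumerate}[(i)]
\item The sets $S\cap\{1,2,3\}$, with $S$ admissible, are exactly the subsets of $\{1,2,3\}$ of even size.
\item For each triple $K$, every subset of $K$ of size one or two has the form $S\cap K$ with $S$ admissible.
\item Each edge is disjoint from some admissible set.
\item For each triple $K$, some set containing no edge is disjoint from $K$ and meets every other triple in one or two elements.
\item For each edge, some set containing this edge and no other edge meets every triple in one or two elements.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $S$ is admissible and that $O=S\cap\{1,2,3\}$ has odd size. Then $c_{O,i}\in S$ for some $i$. If $i\in O$, then $S$ contains the edge $\{c_{O,i},i\}$. If $i\notin O$, then $S$ contains $d_{O,i}$ or $d'_{O,i}$, and again it contains an edge. Both cases are impossible.

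Conversely, let $A\subseteq\{1,2,3\}$ have even size. The following choices extend $A$ to an admissible set.
\begin{itemize}
\item For each $O$, add one or two elements $c_{O,i}$ with $i$ in the nonempty symmetric difference $A\triangle O$.
\item If $i\notin O$ and $i\notin A$, add one or both of $d_{O,i},d'_{O,i}$.
\item If $i\notin O$ and $i\in A$, add at most one of $d_{O,i},d'_{O,i}$, and add neither if $c_{O,i}$ was added.
\end{itemize}
This proves (i). The complement $\overline O$ of $O$ in $\{1,2,3\}$ has even size, and $\overline O\triangle O=\{1,2,3\}$.

For (ii) with $K=K_O$, take $A=\overline O$. For $K=K_{O,i}$, the subsets avoiding $i$ arise from $A=\emptyset$. Those containing $i$ arise from $A=\overline O$, with $c_{O,i}$ not added.

For (iii), consider an edge at $c_{O,i}$. Take $A=\overline O$ and do not add $c_{O,i}$. If $i\notin O$, add neither $d_{O,i}$ nor $d'_{O,i}$.

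For (iv), take an admissible set with $A=\emptyset$ and delete its elements in $K$.

For (v), consider an edge at $c_{O,i}$, and start from an admissible set with exactly one element in $K_O$. If $i\in O$, choose it with $i\in A$. If $i\notin O$, choose it with $A=\emptyset$ and containing, of $d_{O,i}$ and $d'_{O,i}$, only the endpoint of the given edge. In both cases, adding $c_{O,i}$ gives the required set.
\end{proof}

From now on let $n\ge54$, so that there is room for the alternatives $a_v,b_v$. Let $\mathcal S$ consist of the forms $s_K$ for all triples $K$, and the forms $u_{vw},u_{wv}$ for all edges $\{v,w\}$. Let $F$ be the face of $P_n$ on which all forms in $\mathcal S$ vanish. By \eqref{fence} and the observation preceding it, every order in $F$ has an admissible active set. Conversely, every standard order for an admissible set lies in $F$.

\begin{Lemma}\label{span}
Every real linear form vanishing on $F$ is a linear combination of the forms in $\mathcal S$.
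\end{Lemma}

\begin{proof}
Let $\varphi$ vanish on $F$. If two orders in $F$ differ by the flip of a pair, then the coefficient of this pair in $\varphi$ is zero. We apply this in three situations.

First, an alternative which is not one of the $a_v,b_v$ can be moved freely within $F$. So every pair containing it has coefficient zero.

Second, let $v\ne w$ lie in no common triple and no common edge. The four pairs between $\{a_v,b_v\}$ and $\{a_w,b_w\}$ occur in no form in $\mathcal S$, so flipping them preserves membership in $F$. By Lemma~\ref{admissible}(ii), there is an admissible set $S$ containing $v$. If $w\in S$, take a standard order in which the blocks of $v$ and $w$ are adjacent, and exchange these blocks by four flips. If $w\notin S$, take a standard order in which $a_w,b_v,a_v$ are consecutive, and move $a_w$ past the block by two flips. Do the same with $b_w$ in a standard order in which $b_v,a_v,b_w$ are consecutive. In either case, all four coefficients are zero.

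Third, let $v\ne w$ lie in a common triple or edge. By Lemma~\ref{admissible}(ii) and (iii), some admissible set avoids both. Its standard orders show that $\{a_v,a_w\}$ and $\{b_v,b_w\}$ have coefficient zero.

After subtracting multiples of the forms $u_{vw}\in\mathcal S$, we may therefore write
\[
\varphi=\gamma\deg+\sum_{v\in W}\alpha_vx_v+\sum_{K}\ \sum_{\substack{v,w\in K\\ v\ne w}}\beta_{vw}u_{vw},
\]
where $K$ runs over the triples. Fix a triple $K$ and distinct $v,w\in K$. By Lemma~\ref{admissible}(ii), there is an admissible $S$ with $S\cap K=\{v,w\}$. Exchanging adjacent blocks of $v$ and $w$ in a standard order for $S$ gives $\beta_{vw}=\beta_{wv}$. If $w\notin\{1,2,3\}$, then $w$ lies in no other triple, so $S\setminus\{w\}$ is also admissible. Comparing standard orders for $S$ and $S\setminus\{w\}$ gives $\alpha_w+\beta_{vw}=0$.

Each triple has at least two elements outside $\{1,2,3\}$. It follows that all six coefficients $\beta_{vw}$ of $K$ have a common value $\beta_K$, and that $\alpha_w=-\beta_K$ for $w\in K\setminus\{1,2,3\}$. Hence $\varphi-\sum_K\beta_Ks_K$ is a linear combination of $\deg,x_1,x_2,x_3$. By Lemma~\ref{admissible}(i), it vanishes when $\deg=1$ and $(x_1,x_2,x_3)$ is one of
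\[
(0,0,0),\quad(1,1,0),\quad(1,0,1),\quad(0,1,1).
\]
These four points are affinely independent over $\RR$, so the form is zero.
\end{proof}

\begin{Lemma}\label{facets}
Every facet of $P_n$ containing $F$ is the zero set in $P_n$ of a form in $\mathcal S$.
\end{Lemma}

\begin{proof}
For each $s\in\mathcal S$, there is an order on which $s=1$ and all other forms in $\mathcal S$ vanish. For $s=s_K$, take a standard order for the set in Lemma~\ref{admissible}(iv). For $s=u_{vw}$, take a standard order for the set in Lemma~\ref{admissible}(v), with the block of $w$ before the block of $v$.

Let $\varphi\ge0$ define a facet $G\supseteq F$. By Lemma~\ref{span}, we have $\varphi=\sum_{s\in\mathcal S}\mu_ss$. Evaluating at the orders above shows that all $\mu_s\ge0$. Choose $s$ with $\mu_s>0$. Then $s$ vanishes on $G$. Its zero set is a proper face of $P_n$, so it equals $G$.
\end{proof}

\begin{Theorem}\label{CM}
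Let $n\ge54$ and let $\KK$ be any field. Then neither the ring $R_n$ nor the projective variety $X_n$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
Let $h\in L_n$ be the vector of degree zero with
\[
x_1(h)=1,\qquad x_d(h)=-1\quad\text{for }d\in\{d_{\{2\},1},\,d_{\{3\},1}\},
\]
whose coordinates at all other pairs are zero. The triples containing $1$ are $K_{\{2\},1}$ and $K_{\{3\},1}$, so every form in $\mathcal S$ vanishes on $h$. By Lemmas~\ref{facets} and~\ref{saturated}, we have $h\in\ZZ G$ for every facet $G\supseteq F$.

Suppose that $h+f\in Q_n$ for some $f\in Q_F$. All forms in $\mathcal S$ vanish on $h+f$, so $h+f\in Q_F$. By Lemma~\ref{admissible}(i), the form $x_1+x_2+x_3$ is even on $Q_F$. It is therefore even on $h$, whereas its value there is $1$.

Thus Lemma~\ref{criterion} applies, and $(R_n)_{\pp_F}$ is not Cohen--Macaulay. This proves the claim for $R_n$. Since $F$ is nonempty, $\pp_F$ is a point of $X_n$. The ring $(R_n)_{\pp_F}$ is a localization of a Laurent polynomial ring over the local ring of $X_n$ at this point. So that local ring is not Cohen--Macaulay either.
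\end{proof}

\section{Classification}\label{class}

We can now put the results together.

\begin{Theorem}\label{main}
Let $P_n$ be the linear ordering polytope, and let $R_n$ be the coordinate ring of the inversion model over any field.
\begin{enumerate}[(i)]
\item For $n\ge8$, the polytope $P_n$ and the ring $R_n$ are not normal.
\item For $n\ge32$, the least positive integer $c$ for which $cP_n$ is normal satisfies
\[
\frac{(n-27)^2}{64}\le c\le\binom n2-1.
\]
The same bounds hold with ``very ample'' in place of ``normal''.
\item For $n\ge54$, the ring $R_n$ is not Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{eight}. Part (ii) follows from Theorems~\ref{dilation} and~\ref{upper}, since $\dim P_n=\binom n2$. Part (iii) is contained in Theorem~\ref{CM}.
\end{proof}

The proof of Theorem~\ref{main} uses no computer calculation. For the positive direction of the next statement, we rely on the computations for $n\le7$ reported in \cite{SW, BIS, bruns}, which we have not repeated.

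\begin{Corollary}
The polytope $P_n$ is normal if and only if $n\le7$. Equivalently, the variety $X_n$ of the inversion model is projectively normal if and only if $n\le7$.
\end{Corollary}

Our results do not decide whether $R_n$ is Cohen--Macaulay for $8\le n\le53$. The bound $54$ comes from the auxiliary alternatives which let us control the facets through $F$, and we do not expect it to be sharp.

\begin{Conjecture}
The ring $R_n$ is Cohen--Macaulay if and only if $n\le7$.
\end{Conjecture}

\end{document}
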